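\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Int}{Int}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}
\title[Stabilization for high-distance knots]{A parity proof of the stabilization theorem for high-distance knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset S^3$ be an $n$-bridge knot, $n\geq 3$, whose bridge distance $d$ exceeds $2n$. Mossessian proved that the exterior of $K$ has Heegaard genus $n$ and at most $\binom{2n}{n}$ splittings of that genus. They fall into two families, with stable genus at most $n+1$ within a family and at least $\min(2n-1,d/2)$ across families. We give a short proof, based on counting modulo two the curves in which a closed surface meets the bridge spheres. It uses neither the Rubinstein--Scharlemann graphic nor Tomova's theorem on multiple bridge surfaces.
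\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Reidemeister and Singer \cite{rei,sin}, two Heegaard splittings of a closed orientable 3-manifold always have a common stabilization. The first examples in which its genus must be large are due to Hass, Thompson and Thurston \cite{htt}, Bachman \cite{bach} and Johnson \cite{joh08,joh10}. Johnson and Tomova \cite{jt} carried Johnson's method over to bridge surfaces, and Mossessian \cite{mos} used it to find such examples among the minimal genus splittings of knot exteriors. His result is Theorem \ref{main} below.

The proof in \cite{mos} has two heavy parts. The list of minimal genus splittings is deduced from the main theorem of Tomova's paper \cite{tom}. The lower bound on stable genus uses the graphic of Rubinstein and Scharlemann \cite{rs}, Johnson's theory of spanning and splitting, and a study of families of graphics by means of stable maps to $\mathbb{R}^3$.

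Our purpose is to replace both parts by one count. Slice a surface of genus $g$ by bridge spheres, and record on each sphere the isotopy classes of curves that occur an odd number of times. In the range that matters, this record changes at most $2g-2$ times, each time by the boundary of a pair of pants. If $2g<d$, these are too few steps to cross the curve complex, so on some sphere the record contains no essential curve. Such spheres come in two types. To pass from one type to the other the pants must cover the $2n$-punctured sphere, which takes $2n-2$ of them. One passage gives $g\geq n$, two give $g\geq 2n-1$, and when $g=n$ the pants fit together into a copy of the bridge sphere.

The parity count is the new ingredient, and the framework around it is borrowed. Bounding distance by counting saddles follows Bachman and Schleimer \cite{bs}, Scharlemann and Tomova \cite{st}, and Li \cite{li}. Tracking the order of two types of level through an isotopy is Johnson's idea, and the use of $n\geq3$ to deal with three simultaneous saddles appears in \cite{jt,mos}. Our final degree argument is in the spirit of \cite{htt}. Sections 3 and 4 rework Mossessian's tubed surfaces and annulus compressions. Besides textbook topology we quote only two classical results, Theorem \ref{cerf} of Cerf and Theorem \ref{wald} of Waldhausen.

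Section 2 fixes terminology and states the theorem. Section 3 describes the tubed surfaces, and Section 4 proves the upper bound on stable genus. The parity count occupies Section 5 and is extended to families in Section 6. Section 7 classifies the minimal genus splittings, and Section 8 proves the lower bound.

\section{Preliminaries}

Let $S$ be an $n$-bridge sphere for a knot $K\subset S^3$. It bounds balls $B_-$ and $B_+$, each meeting $K$ in $n$ arcs with disjoint bridge disks. Put $P=S\setminus K$. A simple closed curve in $P$ is \emph{trivial} if it bounds a disk, \emph{peripheral} if it bounds a once-punctured disk, and \emph{essential} otherwise. Peripheral curves are meridians, so they are not null-homotopic in $S^3\setminus K$.

The \emph{curve complex} has a vertex for each isotopy class of essential curves, and an edge of length one for each pair of classes with disjoint representatives. Let $\D_\pm$ be the set of vertices that bound disks in $B_\pm\setminus K$. The \emph{distance} of $S$ is the distance from $\D_-$ to $\D_+$. We fix $S$ realizing the bridge distance $d$ of $K$.

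We regard Heegaard surfaces of the exterior $X_K$ as surfaces in $S^3\setminus K$, up to isotopy there. A \emph{stabilization} of a closed connected surface adds a tube along an arc parallel into the surface. This is connected sum with a standard torus, so the result is unique up to isotopy. The \emph{stable genus} of two Heegaard surfaces is the least genus at which repeated stabilization makes them isotopic.

\begin{thm}[Mossessian]\label{main}
Suppose that $K$ has bridge number $n\geq3$ and bridge distance $d>2n$.
\begin{enumerate}
\item $X_K$ has Heegaard genus $n$, and has at most $\binom{2n}{n}$ Heegaard splittings of genus $n$ up to isotopy.
\item Two of these with $K$ on the same side have stable genus at most $n+1$.
\item Two of these with $K$ on opposite sides have stable genus at least $\min(2n-1,\frac12d)$.
\end{enumerate}
\end{thm}

The sides are specified in Definition \ref{tubed}. The hypotheses of the theorem are in force from now on. Since tunnel systems up to isotopy and edge slides correspond to Heegaard splittings, part (1) can be restated as follows.

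\begin{cor}
$K$ has tunnel number $n-1$ and at most $\binom{2n}{n}$ minimal tunnel systems, up to isotopy and edge slides.
\end{cor}

\section{Constructing the tubed surfaces}

Fix a closed tubular neighborhood $N$ of $K$ that meets $S$ in $2n$ meridian disks. Put $Q=S\setminus\Int N$ and $H_\pm=B_\pm\setminus\Int N$. Write $N\setminus K=S^1\times\Lambda$, where $S^1$ is the meridian and $\Lambda=K\times(0,1]$. Then $\partial Q$ is the product of $S^1$ with $2n$ marked points of $\partial\Lambda$.

\begin{dfn}\label{tubed}
A \emph{diagram} $\alpha$ is a system of $n$ disjoint arcs properly embedded in $\Lambda$ and joining the marked points in pairs. Its \emph{tubed surface} is the closed genus $n$ surface
\[\Sigma_\alpha=Q\cup(S^1\times\alpha).\]
The interiors of $H_-$ and $H_+$ lie on opposite sides of $\Sigma_\alpha$. The knot is \emph{below} $\Sigma_\alpha$ if it lies on the side of $H_-$, and \emph{above} otherwise.
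\end{dfn}

Each arc of a diagram cuts a disk from $\Lambda$, and this disk meets $\partial\Lambda$ in an interval. These $n$ intervals are pairwise nested or disjoint, and they determine the diagram up to isotopy.

\begin{lem}\label{count}
There are at most $\binom{2n}{n}$ tubed surfaces up to isotopy.
\end{lem}
\begin{proof}
Orient $\partial\Lambda$. The set of the $n$ initial points determines the intervals. Indeed, an initial point followed immediately by a terminal point must be paired with it, and we may delete this pair and repeat.
\end{proof}

Exactly two diagrams have no nested intervals. Their surfaces are isotopic to $\partial H_+$ and $\partial H_-$, and $K$ is below the first and above the second. Both are Heegaard surfaces of $X_K$: the manifold $H_\pm$ is a handlebody, and $B_\mp\cup N$ is a regular neighborhood of $K$ together with $n-1$ arcs joining the bridges in $B_\mp$. So $X_K$ has Heegaard genus at most $n$.

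\section{Stabilizing surfaces with the knot on the same side}

\begin{lem}\label{band}
Let $\beta\subset\Int\Lambda$ be an arc that joins two different arcs of a diagram $\alpha$ and otherwise misses $\alpha$. Let $\alpha'$ be obtained by band surgery along $\beta$. Then $K$ is on the same side of $\Sigma_\alpha$ and $\Sigma_{\alpha'}$, and these surfaces are isotopic after one stabilization of each.
\end{lem}
\begin{proof}
Let $b$ be the band. The two surfaces differ by the boundary of $S^1\times b$, which misses $K$ and $H_\pm$. This proves the first claim.

Identify $\Lambda$ with a slice $\{\theta\}\times\Lambda$. The arc $\beta$ cuts a disk $\Delta$ from its component of $\Lambda\setminus\alpha$. This disk meets $\partial\Lambda$ in segments between consecutive marked points. They all lie on one side of $\Sigma_\alpha$, hence all in $H_+$ or all in $H_-$. Attach disjoint bridge disks in that handlebody to $\Delta$ along these segments. The resulting disk shows that $\beta$ is parallel into $\Sigma_\alpha$. The cocore $\beta'$ of $b$ joins different arcs of $\alpha'$, so it is likewise parallel into $\Sigma_{\alpha'}$.

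Now divide $S^1$ into two intervals $I$ and $I'$. The surface
\[Q\cup(I\times\alpha')\cup(I'\times\alpha)\cup(\partial I\times b)\]
is $\Sigma_\alpha$ with a tube added along $\beta$, and it is also $\Sigma_{\alpha'}$ with a tube added along $\beta'$.
\end{proof}

\begin{cor}\label{same}
Two tubed surfaces with $K$ on the same side are isotopic after one stabilization of each.
\end{cor}
\begin{proof}
If an interval $[w,z]$ of a diagram contains others, let $[x,y]$ be maximal among them. A band surgery replaces these two intervals by $[w,x]$ and $[y,z]$, which lowers the total length. Repeating, we reach the unique unnested diagram with $K$ on the given side. By Lemma \ref{band}, the isotopy class of the stabilization never changes.
\end{proof}

\section{Level curves modulo two}

Choose a height function $h:S^3\to[-2,2]$ with two critical points, such that $S=h^{-1}(0)$ and the critical points of $h|_K$ are $n$ nondegenerate minima at height $-1$ and $n$ nondegenerate maxima at height $1$. The spheres $S_t=h^{-1}(t)$ with $|t|<1$ are the \emph{levels}. We identify their union with $S\times(-1,1)$ so that $K$ is vertical, and so view curves in $S_t\setminus K$ as curves in $P$.

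Throughout, $F\subset S^3\setminus K$ is a smooth closed connected surface of genus $g\geq1$. It divides $S^3$ into compact pieces $V$ and $W$, named so that $K\subset V$. A small ball about an extremum of $K$ misses $F$ and contains a bridge disk for each nearby level. Therefore:
\begin{itemize}
\item[($*$)] For $t$ near $\pm1$, two punctures of $S_t$ are joined by an arc that misses $F$ and all surfaces close to $F$. The curve encircling this arc lies in $\D_\pm$.
\end{itemize}

Call an essential curve \emph{remote} if its distance from $\D_-\cup\D_+$ is at least $2$. By ($*$), $F\cap S_t$ contains no remote curve for $t$ near $\pm1$.

A level is \emph{regular} if it is transverse to $F$. For such a level, let $Z_t$ be the formal sum, with coefficients in $\mathbb{Z}/2$, of the isotopy classes of the nontrivial curves of $F\cap S_t$.

\begin{dfn}
A regular level $S_t$ is \emph{even} if every essential curve of $F\cap S_t$ is remote and $Z_t$ has no essential term. An even level is a \emph{$V$-level} if $Z_t=0$, and a \emph{$W$-level} otherwise.
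\end{dfn}

All punctures lie in $V$, so any two are separated by an even number of curves of $F\cap S_t$. Hence on a $W$-level $Z_t$ is the sum of all $2n$ peripheral classes.

For the rest of this section $F$ is \emph{Morse}, meaning that $h|_F$ has nondegenerate critical points at distinct heights. Fix a small $\epsilon>0$. By the \emph{saddle} at a critical point of index one and height $c\in(-1,1)$ we mean the component of $F\cap h^{-1}[c-\epsilon,c+\epsilon]$ containing that point. It is a pair of pants, and its boundary curves are its \emph{cuffs}.

For any critical value $c\in(-1,1)$, the curves of $F\cap S_{c\pm\epsilon}$ are isotopic in $P$ to boundary curves of a regular neighborhood of $F\cap S_c$. So the essential ones are pairwise at distance at most $1$, and the cuffs of a saddle bound a pair of pants in $P$. The sum $Z_t$ changes only at saddles, where the nontrivial cuffs are added to it. If one cuff is trivial, then the other two are isotopic in $P$ and $Z_t$ does not change.

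Call a saddle \emph{essential} if none of its cuffs bounds a disk in $F$. By Euler characteristic, \emph{there are at most $2g-2$ essential saddles}.

\begin{lem}\label{saddle}
Suppose that a saddle has a remote cuff or lies between two even levels. Then any of its cuffs that bounds a disk in $F$ is trivial in $P$. In particular, the saddle is essential if it has no trivial cuff, and so if it changes $Z_t$.
\end{lem}
\begin{proof}
Call a regular level $S_t$ \emph{clean} if every curve of $F\cap S_t$ that bounds a disk in $F$ is trivial in $P$. We show that the levels containing the cuffs are clean.

If $S_t$ is not clean, take an innermost disk $D\subset F$ bounded by a nontrivial curve of $F\cap S_t$. The curves of $S_t\cap\Int D$ are trivial, so the component of $D\setminus S_t$ next to $\partial D$ shows that $\partial D$ is null-homotopic in the complement of $K$ on one side of $S_t$. Thus $\partial D$ is not peripheral, and it lies in $\D_-\cup\D_+$ by Dehn's lemma. It follows that even levels are clean, and so are the levels just above and below a saddle with a remote cuff.

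Now let $a<t<b$ with $S_a$ and $S_b$ clean, and let a curve of $F\cap S_t$ bound a disk $D\subset F$. The component of $D\cap h^{-1}[a,b]$ containing $\partial D$ is planar, and its other boundary curves are trivial. So $\partial D$ is null-homotopic in $P\times[a,b]$, and $S_t$ is clean.
\end{proof}

\begin{lem}\label{exist}
If $2g<d$, then $F$ has an even level.
\end{lem}
\begin{proof}
Suppose not. Then $F$ meets every regular level in at least one essential curve. Choose regular values $t_0<\dots<t_m$, with $t_0$ near $-1$, $t_m$ near $1$, and at most one critical value between neighbors. Choose $i\leq k$, with $k-i$ minimal, so that $F\cap S_{t_i}$ has a curve within distance $1$ of $\D_-$ and $F\cap S_{t_k}$ has a curve within distance $1$ of $\D_+$. Such a pair exists by ($*$), and $k-i\geq2$ because $d>3$.

For $i<j<k$, minimality makes every essential curve of $F\cap S_{t_j}$ remote. This level is not even, so $Z_{t_j}$ has a remote term. Start with a remote term $z$ of $Z_{t_{i+1}}$ and move upward. Keep the chosen class until it drops out of $Z_{t_j}$, and then replace it by a remote term of $Z_{t_j}$. Each replacement moves distance at most $1$, and occurs at an essential saddle by Lemma \ref{saddle}. After $e$ replacements we arrive at a remote term $z'$ of $Z_{t_{k-1}}$. Since $z$ is within distance $2$ of $\D_-$ and $z'$ is within distance $2$ of $\D_+$, we have $d\leq e+4$.

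The class $z$ is not a term of $Z_{t_0}$, so its coefficient changes at a saddle below $t_{i+1}$. Likewise the coefficient of $z'$ changes at a saddle above $t_{k-1}$. These two saddles are also essential. Hence $e+2\leq2g-2$ and $d\leq2g$, a contradiction.
\end{proof}

\begin{lem}\label{area}
Between a $V$-level and a $W$-level there are at least $2n-2$ essential saddles. If there are exactly $2n-2$, their pairs of pants in $P$ form a pants decomposition.
\end{lem}
\begin{proof}
Consider the saddles between the two levels that have no trivial cuff. They are essential by Lemma \ref{saddle}. The sum of all their cuffs is the total change in $Z_t$, which is the sum of the $2n$ peripheral classes.

Give $P$ a complete hyperbolic metric of finite area, necessarily $2\pi(2n-2)$. The cuffs of each of these saddles divide the punctures into three nonempty sets, so they are distinct classes. They determine a pair of pants of area $2\pi$ in $P$, with a geodesic boundary curve for each essential cuff and a cusp for each peripheral cuff.

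Count modulo two how many of these pants contain a given point. Each geodesic is a cuff of an even number of them, so the count does not change across a geodesic. Far out in a cusp it is odd. Hence the pants cover $P$, and there are at least $2n-2$ of them. If equality holds, their interiors are disjoint.
\end{proof}

\section{Sweep-outs}

Surfaces in a family cannot all be Morse. We handle this by taking limits of even levels, and must check that the two types stay apart in the limit.

Call a compact connected subsurface of $P$ \emph{large} if its fundamental group has nonabelian image in $\pi_1(P)$.

\begin{lem}\label{large}
A large subsurface of a $V$-level that misses $F$ lies in $V$. The same holds with $W$ in place of $V$.
\end{lem}
\begin{proof}
The subsurface lies in no disk, once-punctured disk or annulus of $P$. So the curves of $F\cap S_t$ separating it from a puncture $x$ are all the peripheral curves about $x$, together with entire parallel families of essential curves. Each such family has even size. Since $x\in V$, the subsurface lies in $V$ exactly when the peripheral class about $x$ is not a term of $Z_t$.
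\end{proof}

Adapting a term from \cite{joh08}, say that $S_t$ is \emph{mostly in $V$} if $S_t\cap W$ lies in the interior of a finite union of disjoint disks of $S_t$, each with at most one puncture. This is an open condition on $(F,t)$, and it persists when $V$ is enlarged. By Lemma \ref{large}, a regular level that is mostly in $V$ is a $V$-level. The same definition and remarks apply with $V$ and $W$ exchanged.

The next statement is read off from the list of strata of codimension at most two in the space of smooth functions.

\begin{thm}[Cerf {\cite[Chapter I]{cerf}}]\label{cerf}
A smooth two-parameter family of functions on a closed surface can be $C^\infty$-approximated by one in which every level set of every function contains at most three critical points, each with local form $\mathrm{const}\pm x^2\pm y^k$ for some $k\in\{2,3,4\}$.
\end{thm}

\begin{lem}\label{family}
Let $F_u$ be a smooth family of surfaces of genus $g<d/2$ in $S^3\setminus K$, parametrized by a rectangle $U$. After an arbitrarily small perturbation of the family, there are disjoint closed sets $C_V,C_W\subset U\times[-1,1]$ with these properties.
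\begin{enumerate}
\item Their projections $A_V$ and $A_W$ cover $U$.
\item If $S_t$ is mostly in $V$ for $F_u$, then $(u,t)\in C_V$, and similarly for $W$.
\item If $t_1<\dots<t_k$ and each $(u,t_i)$ lies in $C_V$ or $C_W$, then $F_u$ is isotopic to a Morse surface having even levels of the corresponding types in the same order.
\end{enumerate}
\end{lem}
\begin{proof}
Move the surfaces slightly along the gradient of $h$, so that the functions $h|_{F_u}$ are as in Theorem \ref{cerf} at all heights in $[-1,1]$. Let $C_V$ consist of those $(u,t)$ for which there are surfaces converging smoothly to $F_u$ and having $V$-levels at heights converging to $t$. Define $C_W$ in the same way. Both sets are closed. Property (1) follows from Lemma \ref{exist}, since Morse surfaces are dense. Property (2) holds since regular levels are dense.

For (3), choose $\eta>0$ so that the intervals $[t_i-2\eta,t_i+2\eta]$ are disjoint. Choose a product neighborhood of $F_u$ that misses $K$, on whose fibers $h$ varies by less than $\eta$. For each $i$ it contains the graph of a function $w_i$ on $F_u$ having an even level of the required type within $\eta$ of $t_i$. Using a partition of unity, take a function $w$ equal to $w_i$ wherever $|h-t_i|\leq2\eta$. Its graph coincides with that of $w_i$ near the $i$th even level, so it has all $k$ even levels. They survive a small perturbation making the graph Morse.

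It remains to show that no $(u,t)$ lies in both sets. If $t=\pm1$, then ($*$) excludes $C_W$. Otherwise $F_u\cap S_t$ is a graph whose vertices have valence $0$, $2$ or $4$, with at most three of valence $4$. Let $G$ be a regular neighborhood of it in $P$. Any union of components of $G$ has Euler characteristic at least $-3$.

Cut $P$ along the nontrivial curves of $\partial G$. Each piece is a component of $G$ or of its complement, with some disks attached. Since $\chi(P)=2-2n\leq-4$, some piece of the second kind has negative Euler characteristic. Thus $S_t$ contains a large subsurface missing $F_u$. It stays on the same side when the surface and the level are moved slightly. By Lemma \ref{large}, all nearby even levels of nearby surfaces have the same type.
\end{proof}

We apply this to the following family. Let $\Sigma$ be a Heegaard surface of $X_K$. Its sides $V$ and $W$ are regular neighborhoods of graphs $\Gamma_V\supset K$ and $\Gamma_W$. The complement of these graphs is swept out by parallel copies $\Sigma_s$, $s\in\mathbb{R}$, of $\Sigma=\Sigma_0$, with $V$ growing as $s$ increases. Given an isotopy $\psi_r$, $r\in[0,1]$, of $S^3$ that starts at the identity and fixes $K$, put
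\[F_{s,r}=\psi_r(\Sigma_s).\]
For each $r$, some level meets $\psi_r(\Gamma_V\cup\Gamma_W)$ in a finite set. That level is mostly in $V$ for $s\gg0$ and mostly in $W$ for $s\ll0$. These conditions are open in $r$ and monotone in $s$, so compactness gives $L>0$ such that:
\begin{itemize}
\item[($**$)] Every $F_{L,r}$ has a level mostly in $V$, and every $F_{-L,r}$ has a level mostly in $W$.
\end{itemize}
We take $U=[-L,L]\times[0,1]$. Small perturbations of the family preserve ($**$).

\section{The minimal genus splittings}

\begin{thm}[Waldhausen {\cite[Proposition 3.1, Corollary 3.2]{wald}}]\label{wald}
Let $T$ be a compact orientable surface other than a sphere. A connected, properly embedded, two-sided incompressible surface in $T\times[0,1]$ with boundary in $T\times\{1\}$ is parallel to a subsurface of $T\times\{1\}$.
\end{thm}

\begin{lem}\label{contains}
A Morse surface $F$ of genus $n$ with a $V$-level and a $W$-level is isotopic to a surface containing $Q$.
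\end{lem}
\begin{proof}
By Lemma \ref{area}, $F$ has exactly $2n-2$ essential saddles. They lie between the two given levels and form a pants decomposition of $P$. Each peripheral class is therefore a cuff of exactly one of them, and each essential cuff is isotopic in $P$ to exactly one other cuff. We first show that matching cuffs are joined in $F$.

Leave an essential saddle through an essential cuff $\gamma$, and travel along $F$ through level curves isotopic to $\gamma$. We cannot run into a maximum or minimum, since $\gamma$ is nontrivial. If we ever cross one of the two even levels, then $\gamma$ is remote. So we cannot approach height $\pm1$, and Lemma \ref{saddle} applies to every saddle we meet.

If such a saddle is not essential, one of its cuffs bounds a disk in both $F$ and $P$. We then leave by the remaining cuff, which is again isotopic to $\gamma$. These saddles have only two nontrivial cuffs, so the route never repeats itself. It must end at an essential saddle, at the cuff matching $\gamma$.

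Let $R_0\subset F$ be the union of the essential saddles and all the annuli and saddles traversed. Its boundary consists of $2n$ peripheral cuffs and some trivial cuffs. The latter bound disks in $F$, which lie outside $R_0$ because $R_0$ is connected and contains an essential saddle. Adding these disks gives a surface $R\subset F$. It consists of pants joined by annuli in the pattern of the pants decomposition, so it is a sphere with $2n$ holes.

Alternatively, cap each curve of $\partial R_0$ with the disk, having at most one puncture, that it bounds in its own level. Any other curve of $R_0$ at that height is essential or encircles a different puncture. So the caps are disjoint and their interiors miss $R_0$. We obtain an embedded sphere $S'\subset S\times(-1,1)$ that meets each vertical strand of $K$ once.

A closed surface in $S\times(-1,1)$ meets all strands with the same parity. A compression of $S'\setminus K$ in $P\times(-1,1)$ would produce spheres violating this, so there is none. Remove a neighborhood of the strands and slide the boundary of what remains of $S'$ up to a common level. Theorem \ref{wald} then shows that an isotopy of $(S^3,K)$ carries $S'$ to $S$.

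Finally, $R_0$ is connected and contains a meridian, so no sphere separates it from $K$. The exterior of $K\cup R_0$ is thus irreducible, and disk systems in it with the same boundary are isotopic. Hence $R$ is isotopic to the union of $R_0$ with its unpunctured caps, and therefore to $Q$.
\end{proof}

\begin{lem}\label{annuli}
A surface $F$ of genus $n$ that contains $Q$ is isotopic to a tubed surface.
\end{lem}
\begin{proof}
The closure of $F\setminus Q$ has Euler characteristic zero. It has no disk components, as its boundary curves are meridians, so it consists of $n$ annuli. Put their interiors in general position with the disks $E=S\cap N$. An intersection curve that is trivial in $E\setminus K$ is null-homotopic, so it is not a core of an annulus. Remove all such curves by innermost disk isotopies. The remaining curves encircle punctures of $E$ and are cores of the annuli.

A thin regular neighborhood of $K\cup E$ can be carried to $N$ by an isotopy preserving $K$ and $S$. After this isotopy, $\partial N$ cuts $F$ along meridians into $Q$ and annuli. An annulus outside $N$ lies in some $H_\pm$. Capped with two meridian disks, it bounds a ball in $B_\pm$ meeting $K$ in a subarc of a bridge. The subarc is unknotted in that ball, because a trivial arc has no knotted summand. So the annulus is parallel within $H_\pm$ into $\partial N$.

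Push these annuli into $N$, innermost first. Now $F$ is the union of $Q$ and $n$ disjoint meridional annuli in $N\setminus K$. They are parallel into $\partial N$ by Theorem \ref{wald}, so they are isotopic to $S^1\times\alpha$ for a diagram $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
Let $\Sigma$ be a Heegaard surface of genus $g\leq n$, so that $2g<d$. Apply Lemma \ref{family} to the family $F_{s,r}$, with every $\psi_r$ the identity. The closed sets $A_V$ and $A_W$ cover the rectangle and are nonempty by ($**$), so they meet. Since $C_V$ and $C_W$ are disjoint, $\Sigma$ is isotopic to a Morse surface with a $V$-level and a $W$-level.

Lemma \ref{area} gives $2g-2\geq2n-2$, so $g=n$. By Lemmas \ref{contains} and \ref{annuli}, $\Sigma$ is isotopic to a tubed surface. Heegaard surfaces of genus $n$ exist by Section 3, so Lemma \ref{count} gives (1) and Corollary \ref{same} gives (2).
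\end{proof}

\section{Stabilizing surfaces with the knot on opposite sides}

\begin{proof}[Proof of Theorem \ref{main}(3)]
For small $\delta>0$, a tubed surface meets $S_{\pm\delta}$ only inside the $2n$ once-punctured disks $S_{\pm\delta}\cap N$. If $K$ is below the surface, then $S_{-\delta}$ is mostly in $V$ and $S_\delta$ is mostly in $W$. If $K$ is above it, the roles are reversed. Stabilizing in a small ball between these levels changes neither statement.

Suppose that two tubed Heegaard surfaces, one of each kind, have stable genus $g<\min(2n-1,d/2)$. Stabilize them in this way to surfaces $\Sigma$ and $\Sigma'$ of genus $g$, where $\Sigma$ comes from the one with $K$ below. Let $\psi_r$ carry $\Sigma$ to $\Sigma'$, and apply Lemma \ref{family} to the family $F_{s,r}$.

Let $A_+$ be the set of $u\in U$ for which there are $(u,v)\in C_V$ and $(u,w)\in C_W$ with $v<w$. Define $A_-$ likewise with $v>w$. Since $C_V$ and $C_W$ are compact and disjoint, the sets $A_\pm$ are closed and
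\[A_V\cap A_W=A_+\cup A_-.\]
Moreover, $A_+$ and $A_-$ are disjoint. At a common point there would be three heights of alternating types, hence a Morse surface of genus $g$ with three even levels of alternating types. Lemma \ref{area} would give $2g-2\geq2(2n-2)$, that is, $g\geq2n-1$.

By the first paragraph, $(0,0)\in A_+$ and $(0,1)\in A_-$. These points divide $\partial U$ into two arcs. Every surface on the arc $s\geq0$ has a level mostly in $V$. This holds on the edge $s=L$ by ($**$), and on the edges $r=0,1$ because $V$ grows with $s$. So this arc lies in $A_V$, and similarly the arc $s\leq0$ lies in $A_W$. The conditions used here are open and the arcs are compact, so the perturbation in Lemma \ref{family} does not affect them.

Choose a continuous $\rho:U\to[0,\pi]$ equal to $0$ on $A_+$ and to $\pi$ on $A_-$. Define $\Phi:U\to S^1$ by
\[\Phi=e^{i\rho}\ \text{ on }A_V,\qquad \Phi=e^{-i\rho}\ \text{ on }A_W.\]
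The formulas agree on $A_V\cap A_W$, so $\Phi$ is continuous. Along $\partial U$ it runs from $1$ to $-1$ in the upper semicircle and returns in the lower one. Thus $\Phi|_{\partial U}$ has degree $\pm1$, which is impossible for a map that extends over $U$.
\end{proof}

Since $\min(2n-1,d/2)>n$, part (3) also shows that the side on which $K$ lies depends only on the isotopy class of a minimal genus splitting.

\end{document}
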